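\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\PTIME}{\ensuremath{\mathsf{PTIME}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Interval discount sum games are EXPSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an interval discount sum game, Eve tries to steer the discounted sum of the weights into a given finite union of intervals. Hunter and Raskin showed that, without singleton intervals or gaps, deciding the winner is \PSPACE-complete for every fixed discount factor. We settle the complexity when the discount factor is part of the input. The problem is \EXPSPACE-complete in binary and \PSPACE-complete in unary, already for one interval. This corrects the \PSPACE\ and \PTIME\ bounds previously stated for these two encodings. We also show that doubly exponential memory (exponential memory in unary) is sufficient and can be necessary for either player.
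\end{abstract}

\section{Introduction}

In a discount sum game, Eve and Adam build an infinite path in a weighted graph, and the weight met at time $t$ is counted with the factor $\lambda^t$. If Eve only wants the sum to exceed a threshold, positional strategies suffice and the winner can be decided in $\mathsf{NP}\cap\mathsf{coNP}$~\cite{ZP96}. Hunter and Raskin~\cite{HR14} asked what happens when she wants the payoff to lie in a finite union of intervals. Their main result classifies such games by complexity and by memory, for four payoff functions and for binary and unary encodings of the weights, interval bounds and discount factor.

For discounted sums without singleton intervals or gaps, their classification reads \PSPACE-complete in binary, \PTIME\ in unary, and finite memory. Their algorithm unfolds the game until the remainder of a play can cross at most one interval bound. The depth of the unfolding is taken to be polynomial in binary and logarithmic in unary. This is right for fixed $\lambda$. However, the depth contains a factor of order $1/(1-\lambda)$, which costs an exponential when $\lambda$ belongs to the input. We show that no algorithm avoids this cost.

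\begin{theorem}\label{thm:main}
Let the discount factor be part of the input. Deciding the winner of a non-singleton interval discount sum game is \EXPSPACE-complete under binary encoding and \PSPACE-complete under unary encoding. Both lower bounds hold for a single bounded open interval.
\end{theorem}

As $\PSPACE\neq\EXPSPACE$, the \PSPACE\ bound of~\cite{HR14} does not extend from fixed to binary discount factors. The \PTIME\ bound stated there for unary discount factors holds only if $\PTIME=\PSPACE$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Problem & Binary & Unary\\
\hline\hline
Fixed $\lambda$~\cite{HR14} & \PSPACE-c & \PTIME\\
\hline
$\lambda$ in the input (Theorem~\ref{thm:main}) & \EXPSPACE-c & \PSPACE-c\\
\hline
$\lambda$ in the input, with a tolerance (Theorem~\ref{thm:gap}) & \EXP-c & \PTIME\\
\hline
\end{tabular}
\caption{Complexity of non-singleton interval discount sum games}\label{tab:complexity}
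\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Player & Binary & Unary\\
\hline\hline
Eve or Adam (Theorem~\ref{thm:memory}) & Doubly exponential & Exponential\\
\hline
\end{tabular}
\caption{Worst-case memory when $\lambda$ is in the input}\label{tab:memory}
\end{table}

Our results are collected in Tables~\ref{tab:complexity} and~\ref{tab:memory}. Most of the work goes into \EXPSPACE-hardness. Undiscounted games with a binary counter are \EXPSPACE-hard~\cite{Hun15}, but taking $\lambda$ close to $1$ does not transfer that result. The discounting is negligible for only exponentially many steps, and counter games of that duration can be solved in exponential time. We therefore compute with exponentially many low-order bits of the payoff.
\begin{itemize}
\item We start from a subset sum game of exponential size. The two ends of the interval test the two inequalities that make up its target equation.
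\item We approximate each number of this game, to exponentially many bits, by a sequence of digits in a base that is a power of $\lambda$. The sequence must be much shorter than $1/(1-\lambda)$, each digit must have polynomially many bits, and the digits must be computable in exponential time. We obtain them from a variant of the bound of Belov and Konyagin~\cite{BK96} on Erd\H{o}s--Szekeres products.
\item The digits do not fit in the graph, so Eve supplies them and Adam may dispute them. The memory needed for this is kept in the high-order bits of the payoff. It cancels exactly, and so does not disturb the low-order bits.
\end{itemize}

Among later works, Bertrand et al.~\cite{BGRRV26} construct automata of pseudo-polynomial size that locate a discounted sum among given intervals when $1/\lambda$ is an integer, and Randour, Raskin and Sankur~\cite{RRS15} study discounted thresholds up to a tolerance in Markov decision processes. We know of no earlier lower bound beyond \PSPACE\ for non-singleton interval games. We do not treat singleton intervals, which lead to the target discounted-sum problem~\cite{BHO15}. Our \EXPSPACE\ lower bound uses binary weights, and we do not know whether it holds when only $\lambda$ is in binary.

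\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and describes the games from which we reduce. The lower bounds of Theorem~\ref{thm:main} are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:memory} deals with memory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interval games}
A game graph $G=(V,V_\exists,E,w,q_0)$ is a finite directed graph without dead ends, with integer edge weights $w$ and an initial vertex $q_0$. Eve moves at the vertices of $V_\exists$ and Adam at the others. We let $W\geq1$ bound the absolute values of the weights. As in the reductions of~\cite{HR14}, parallel edges are allowed; they can be removed by recording in each vertex the edge by which it was entered. A \emph{play} is an infinite path $\pi=e_0e_1\cdots$ from $q_0$, and a \emph{history} is a finite prefix of a play. The edge $e_t$ is taken at \emph{time} $t$ and \emph{contributes} $\lambda^tw(e_t)$ to the payoff
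\[ DS_\lambda(\pi)=\sum_{t\geq0}\lambda^t w(e_t). \]
A strategy has memory $\mu$ if its moves depend only on the current vertex and on the state of a $\mu$-state automaton that reads the history.

An \emph{interval discount sum game} $(G,I,\lambda)$ consists of a game graph, a finite union $I$ of intervals with rational or infinite bounds, and a rational $\lambda\in(0,1)$. Eve wins the plays with payoff in $I$, and Adam wins the rest. The game is \emph{non-singleton} if neither $I$ nor $\mathbb{R}\setminus I$ has an isolated point. In the binary (unary) encoding, the weights and all numerators and denominators are written in binary (unary). The length of the input is denoted by $L$.

\subsection{Choice games}
A \emph{subset sum game} consists of pairs $(a_{i,0},a_{i,1})$ of natural numbers, for $0\leq i<2n$, and a target $t\in\mathbb{N}$, all in binary. In stage $i$ a bit $b_i$ is picked, by Adam if $i$ is even and by Eve if $i$ is odd. Eve wins if $\sum_i a_{i,b_i}=t$. Fearnley and Jurdzi\'nski~\cite{FJ13}, following Travers, showed that deciding the winner is \PSPACE-complete.

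We need a version that tolerates small errors. A \emph{choice game of order $k$} consists of rationals $y_{i,b}\in[-2,2]$, for $0\leq i<k$ and $b\in\{0,1\}$, such that each of the $2^k$ \emph{totals} $\sum_i y_{i,b_i}$ is at distance more than $k2^{-k}$ from both $1$ and $-1$. The bits are picked as above, and Eve wins if the total lies in $(-1,1)$.

\begin{lemma}\label{lem:choice}
Given a subset sum game, let $\sigma=1+t+\sum_{i,b}a_{i,b}$, and let $k>2n$ satisfy $k2^{-k}<1/(2\sigma)$. Put
\[ y_{i,b}=\frac{a_{i,b}}{\sigma}\quad(i<2n),\qquad
y_{2n,b}=-\frac{t}{\sigma}+(-1)^b\Big(1-\frac1{2\sigma}\Big), \]
and $y_{i,b}=0$ for $2n<i<k$. This is a choice game of order $k$. If $b_{2n}=0$ then Eve wins exactly when $\sum_{i<2n}a_{i,b_i}\leq t$, and if $b_{2n}=1$ then she wins exactly when $\sum_{i<2n}a_{i,b_i}\geq t$. In particular the two games have the same winner.
\end{lemma}
\begin{proof}
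The total is $z\pm(1-\frac1{2\sigma})$, where $z=(\sum_{i<2n}a_{i,b_i}-t)/\sigma$ is a multiple of $1/\sigma$ in $(-1,1)$. It is an odd multiple of $1/(2\sigma)$, so its distance from $\pm1$ is at least $1/(2\sigma)$. With the plus sign it lies in $(-1,1)$ exactly when $z\leq0$, and with the minus sign exactly when $z\geq0$. The sign is picked by Adam.
\end{proof}

The conditions on $k$ hold whenever $k$ exceeds a suitable constant times the length of the subset sum game.

\subsection{Simulations}
An interval game \emph{simulates} a choice game $\Gamma$ of order $k$ if it has vertices $v_0=q_0,v_1,\dots,v_k$, not necessarily distinct, and paths $\pi_{i,b}$ from $v_i$ to $v_{i+1}$, with the following properties.
\begin{itemize}
\item[(S1)] After a common prefix, $\pi_{i,0}$ and $\pi_{i,1}$ take different edges out of a vertex of the player who moves in stage $i$. The only edge out of $v_k$ is a loop.
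\item[(S2)] The play that follows $\pi_{0,b_0}\cdots\pi_{k-1,b_{k-1}}$ and then stays in $v_k$ has the same winner as $b_0\cdots b_{k-1}$ has in $\Gamma$. We call these plays \emph{regular}.
\item[(S3)] If a move turns a prefix of a regular play into a history that is not such a prefix, then the opponent of the player who made it can force a win from there.
\end{itemize}
The winner of $\Gamma$ then also wins the interval game: he or she follows a winning strategy of $\Gamma$ along the regular plays, and uses (S3) if the opponent leaves them.

\section{Lower bounds}\label{sec:lower}

\subsection{Unary encoding}
Here each number of a choice game can be written out as a path. We compute the digits from the last to the first, as in rational base numeration~\cite{AFS08}.

\begin{lemma}\label{lem:unary}
From a choice game one can compute in polynomial time a unary-encoded game with $I=(-1,1)$ that simulates it.
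\end{lemma}
\begin{proof}
Let $k$ be the order, and put $D=k+1$, $q=2kD$ and $\lambda=(q-1)/q$. By Bernoulli's inequality $\lambda^{kD}\geq1/2$.

Let $y\in[-4,4]$ be rational, and put $r_k=\lfloor yq^k\rfloor/q^k$. For $j=k,\dots,1$, given $r_j\in q^{-j}\mathbb{Z}$, choose an integer $0\leq d_j<q$ with $d_j(q-1)^j\equiv q^jr_j\pmod q$. Then $r_{j-1}=r_j-d_j\lambda^j$ lies in $q^{-(j-1)}\mathbb{Z}$. Finally put $d_0=r_0$. The $d_j$ are integers of absolute value at most $kq+5$, and $\sum_{j\leq k}d_j\lambda^j=r_k$ is within $2^{-k}$ of $y$.

Apply this to $y=\lambda^{-iD}y_{i,b}$, and join $v_i$ to $v_{i+1}$ by a new path $\pi_{i,b}$ with weights $d_0,\dots,d_k$. Give $v_i$ to the player of stage $i$, and put a loop of weight $0$ on $v_k$. Every play is regular, and its payoff is within $k2^{-k}$ of the corresponding total. So (S1)--(S3) hold.
\end{proof}

Lemmas~\ref{lem:choice} and~\ref{lem:unary} give our first lower bound.

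\begin{theorem}\label{thm:unary}
Deciding the winner of a unary-encoded interval discount sum game is \PSPACE-hard, even if $I=(-1,1)$ and the graph is acyclic except for a final loop.
\end{theorem}

\subsection{Binary encoding}
We now want to simulate a choice game of exponential order in a graph of polynomial size. Producing one digit will take some number $K$ of moves, so the effective base is $\Lambda=\lambda^K$. The method of Lemma~\ref{lem:unary} would need digits as large as the denominator of $\Lambda$, and these have too many bits to be chosen in $K$ moves. We first construct expansions whose digits are bounded in terms of $1/(1-\Lambda)$ instead.

\subsubsection{Expansions with small digits}
Erd\H{o}s and Szekeres~\cite{ES59} asked how small the maximum of $\prod_{i=1}^k|1-z^{\alpha_i}|$ on the unit circle can be, for positive integers $\alpha_i$. Belov and Konyagin~\cite{BK96} obtained the bound $\exp(O(\log^4k))$. We need all the partial products to be small as well, and we need to find the exponents in quasi-polynomial time. We therefore prove a variant with a weaker exponent. The approach through non-negative cosine polynomials is that of~\cite{Atk61,Odl82,BK96}.

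\begin{lemma}\label{lem:products}
Given $m\geq1$ and $k=2^m$, one can compute in time $2^{O(m^5)}$ integers $\alpha_1,\dots,\alpha_k\in[1,k]$ such that, for every $0\leq t\leq k$, the coefficients of
\[ Q_t(X)=\prod_{j=1}^t(1-X^{\alpha_j}) \]
have absolute value at most $2^{O(m^6)}$.
\end{lemma}
\begin{proof}
Put $C=15(m+1)$, $M=12C^2(m+1)$ and $f_n(\theta)=\sin((n+\frac12)\theta)$. For a list $A$ of non-negative integers write $f_A=\sum_{n\in A}f_n$, counting repetitions.

\emph{Step 1.} We claim that for each $0\leq r\leq m$ there is a list $A_r$ of $M$ integers in $[0,2^r)$ with
\begin{equation}\label{eq:positive}
f_{A_r}(\theta)\geq M/C\qquad\text{for all }\theta\in[2^{-r},\pi].
\end{equation}
Draw $h$ uniformly from $\{2^0,2^1,\dots,2^r\}$, and then $n$ uniformly from $\{0,\dots,h-1\}$. Fix $\theta\in[2^{-r},\pi]$. Given $h$, the expectation of $f_n(\theta)$ is
\[ \frac1h\sum_{n<h}f_n(\theta)=\frac{\sin^2(h\theta/2)}{h\sin(\theta/2)}\geq0. \]
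The least $h$ with $h\theta\geq1$ satisfies $h\theta\leq\pi$. For this $h$ the expression is at least $(h\theta/\pi)^2/(h\theta/2)\geq2/\pi^2>1/5$. So the unconditional expectation is at least $3/C$.

Let $A_r$ consist of $M$ independent samples. By Hoeffding's inequality, $f_{A_r}(\theta)/M<2/C$ has probability at most $\exp(-M/(2C^2))=e^{-6(m+1)}$. Choose at most $4Ck$ points of $[2^{-r},\pi]$ such that every point of this interval is within $1/(Ck)$ of one of them. Since $4Ck<e^{6(m+1)}$, some outcome has $f_{A_r}/M\geq2/C$ at all the chosen points. The function $f_{A_r}/M$ is $k$-Lipschitz, so \eqref{eq:positive} follows.

If $0\leq\theta\leq2^{-r}$ and $n\leq2^{r+1}$, then $(n+\frac12)\theta<\pi$ and so $f_n(\theta)\geq0$. Together with \eqref{eq:positive}, this shows that $f_A\geq0$ on all of $[0,\pi]$ in each of the following cases:
\begin{itemize}
\item[(a)] $A=A_r$;
\item[(b)] $A$ consists of $C$ copies of $A_r$ and at most $M$ further integers in $[0,2^{r+1}]$.
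\end{itemize}

\emph{Step 2.} Concatenate the following blocks: $C$ copies of $A_0$, then $C$ copies of $A_1$, and so on up to $A_m$, and finally a block with the single entry $k$. The resulting list has $J=(m+1)CM+1=O(m^5)$ entries. A \emph{truncation} is a non-empty initial segment of this list whose last entry may have been lowered to a smaller non-negative integer.

Every truncation $A$ has $f_A\geq0$ on $[0,\pi]$. If it ends within a copy of $A_0$, then all its entries are $0$ and this is clear. Otherwise, for some $r$, its last block has at most $M$ entries, all at most $2^{r+1}$, and comes after $C$ complete copies of $A_r$. Apply (b) to these copies together with the last block, and (a) to the other blocks.

Replace each entry $n$ of the list by $1,2,\dots,n$, and let $\alpha_1,\dots,\alpha_k$ be the first $k$ terms of the result. Each non-empty prefix $\alpha_1,\dots,\alpha_t$ arises in this way from a truncation. Summing the identity $f_n(\theta)/\sin(\theta/2)=1+2\sum_{\alpha=1}^n\cos\alpha\theta$ over that truncation gives
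\begin{equation}\label{eq:cos}
\sum_{j=1}^t\cos\alpha_j\theta\geq-J/2
\end{equation}
for $\theta\in(0,\pi]$. By continuity, evenness and periodicity, it holds for all real $\theta$.

\emph{Step 3.} Let $\rho=k/(k+1)$ and $z=e^{\mathrm{i}\theta}$. By \eqref{eq:cos},
\[ \sum_{j=1}^t\ln|1-\rho z^{\alpha_j}|
=-\sum_{l\geq1}\frac{\rho^l}{l}\sum_{j=1}^t\cos(l\alpha_j\theta)\leq\frac J2\ln(k+1). \]
For $|u|=1$ we have $|1-\rho u|^2=(1-\rho)^2+\rho|1-u|^2\geq\rho|1-u|^2$. Hence on the unit circle
\[ |Q_t(z)|\leq\rho^{-k/2}(k+1)^{J/2}\leq2(k+1)^{J}=2^{O(m^6)}. \]
By Cauchy's estimate, the coefficients of $Q_t$ obey the same bound.

\emph{Step 4.} There are at most $k^{M(m+1)}=2^{O(m^5)}$ candidates for $(A_0,\dots,A_m)$. For each one, form the exponents and expand the $Q_t$, which have degree at most $k^2$. Return the first sequence for which all coefficients have absolute value at most $2(k+1)^J$.
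\end{proof}

\begin{lemma}\label{lem:digits}
Let $m\geq1$ and $k=2^m$. Let $\Lambda$ and $y$ be rationals with $0<1-\Lambda\leq1/(2k)$ and $|y|\leq4$. One can compute integers $d_0,\dots,d_{k^2}$ with
\[ |d_j|\leq\frac{2^{O(m^6)}}{1-\Lambda}\qquad\text{and}\qquad
\Big|y-\sum_{j}d_j\Lambda^j\Big|\leq2^{-k}, \]
in time $2^{O(m^5)}$ times a polynomial in the bit lengths of $\Lambda$ and $y$.
\end{lemma}
\begin{proof}
Put $u_t=Q_t(\Lambda)$. Then $u_0=1$, and $u_t/u_{t-1}=1-\Lambda^{\alpha_t}$ lies in $[1-\Lambda,\frac12]$. Expand $y$ greedily: for $t=0,\dots,k$ let
\[ c_t=\Big\lfloor\Big(y-\sum_{j<t}c_ju_j\Big)\Big/u_t\Big\rfloor. \]
The remainder after step $t$ lies in $[0,u_t)$. Thus $|c_0|\leq4$ and $0\leq c_t\leq1/(1-\Lambda)$ for $t\geq1$, and the last remainder is less than $u_k\leq2^{-k}$. Take the $d_j$ to be the coefficients of $\sum_tc_tQ_t(X)$.
\end{proof}

\subsubsection{Running a circuit in the payoff}
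A \emph{circuit game} has gates $g_0,\dots,g_{s-1}$ and wires $1,\dots,p$. Each wire leads from a gate to a gate, and each gate has at most two incoming wires. In each round $r=0,1,\dots$ the gates are evaluated in order. A gate reads its incoming wires, produces a bit, and writes this bit on its outgoing wires. The bit is either a fixed Boolean function of the inputs or, at a \emph{choice gate}, is picked by the player who owns the gate. A wire from $g_i$ to $g_j$ with $i\geq j$ is read in the round after it is written. Such wires hold the \emph{state}, and initially carry $0$.

Each gate $g$ has an integer weight $\omega(g)$, given in binary. The \emph{output} $o_r$ of round $r$ is the total weight of the gates that produce $1$. The last gate has weight $0$ and no outgoing wires, and its two inputs encode a verdict: \emph{continue}, \emph{Eve wins}, \emph{Adam wins} or \emph{settle}. On \emph{settle} the game ends, and Eve wins if $\sum_r\Lambda^ro_r\in(-1,1)$, where $\Lambda$ is a parameter.

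Let $\mathcal{C}$ be a circuit game all of whose plays end within $R$ rounds. Let $\lambda\in(0,1)$ be rational, and suppose that
\begin{equation}\label{eq:slow}
K=3s,\qquad\Lambda=\lambda^K,\qquad\lambda^{K(R+1)}\geq1/2.
\end{equation}
We construct a game graph $G_{\mathcal C}$ with rational weights, to be played with discount factor $\lambda$ and $I=(-1,1)$. Packing bits into one number, and letting one player challenge the other's claims about it, are familiar devices for counter systems~\cite{JSL08,FJ13,HR14}. Here each bit is weighted according to the time at which it will be read, so that reading it removes it exactly.

Let $A\geq1$ be the least power of two with $A\geq\sum_g|\omega(g)|/(1-\Lambda)$, and put $B_e=12A\cdot4^e$ for $1\leq e\leq p+1$. Evaluating $g_i$ in round $r$ takes three moves, starting at time $\tau=Kr+3i$.
\begin{enumerate}
\item Eve \emph{announces} a bit $c_e$ for each incoming wire $e$, using one edge of weight $-\sum_ec_eB_e$. The next two vertices remember these bits.
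\item Adam \emph{accepts} or \emph{challenges}, using an edge of weight $0$.
\item If he accepts, the bit $b$ of the gate is computed from the announced bits, or is picked by the owner of the gate. The corresponding edge leads to the next gate and has weight
\[ b\Big(\omega(g_i)\lambda^{-(3i+2)}+\sum_{e\text{ leaving }g_i}B_e\lambda^{\Delta_e}\Big). \]
Here $\Delta_e\in[1,K]$ is the number of steps from this move to the time at which $e$ is due to be announced.
\end{enumerate}
At the last gate, the third move is made only on the verdict \emph{continue}, and it returns to $g_0$. After a challenge, or after any other accepted verdict, the play takes an exit to a sink with a loop of weight $0$. The exits are built from two gadgets.
\begin{itemize}
\item \emph{Closing.} Eve announces a bit $c_e$ for each wire that holds a bit not yet announced, using one edge per wire. The set of these wires depends only on $i$. The edge for $e$ contributes $-c_eB_e\lambda^{t_e}$, where $t_e$ is the time at which $e$ was due.
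\item \emph{Adjusting.} Eve picks an integer $z\in[-4A,4A)$ in two's complement, using one edge per bit. Together these edges contribute $z\lambda^\tau$.
\end{itemize}
After a challenge or the verdict \emph{Eve wins}, the exit consists of closing followed by adjusting. After \emph{settle} it consists of closing alone. After \emph{Adam wins} it is one edge of weight $B_{p+1}$.

The times $t_e$, and the times at which the edges of an exit are taken, differ from $\tau$ by polynomially bounded amounts that do not depend on $r$. So the stated contributions are realized by fixed weights. All weights are integer combinations of powers $\lambda^j$ with $|j|$ polynomially bounded. Thus $G_{\mathcal C}$, and a common denominator of its weights, can be computed in polynomial time from $\mathcal C$ and $\lambda$.

Call a history or play \emph{honest} if all its announcements are correct and it contains no challenge. Honest histories follow histories of $\mathcal C$, with the same players making the same choices.

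\begin{lemma}\label{lem:circuit}
The game on $G_{\mathcal C}$ has the following properties.
\begin{itemize}
\item[(i)] An honest play with the verdict \emph{settle} has payoff $\sum_r\Lambda^ro_r$.
\item[(ii)] If the verdict \emph{Eve wins} is accepted in an honest history, or if Adam is the first to make the history dishonest, then Eve can force $|DS_\lambda|\leq1/2$.
\item[(iii)] If the verdict \emph{Adam wins} is accepted in an honest history, or if Eve is the first to make the history dishonest, then Adam can force $|DS_\lambda|\geq3$.
\end{itemize}
Consequently, a player who wins $\mathcal C$ from some history also wins from the corresponding honest histories of $G_{\mathcal C}$.
\end{lemma}
\begin{proof}
A bit $b_e$ written on wire $e$ and due at time $t_e$ contributes $b_eB_e\lambda^{t_e}$. A correct announcement cancels this term. Suppose that the history is honest before time $\tau$, and that the play leaves the gate evaluated at time $\tau$ by an exit with a closing gadget. Its payoff is then
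\begin{equation}\label{eq:payoff}
\xi+\sum_e(b_e-c_e)B_e\lambda^{t_e}+z\lambda^\tau.
\end{equation}
Here $\xi$ is the contribution of the gate weights so far, so $|\xi|\leq A$. The sum is over the wires announced at time $\tau$ or in the closing gadget, and no wire occurs twice. We put $z=0$ if there is no adjusting. The current round is one of the first $R$, so by \eqref{eq:slow} all the powers of $\lambda$ shown in \eqref{eq:payoff} lie in $[\frac12,1]$.

If all announcements are correct, the sum vanishes. On \emph{settle} we have $\xi=\sum_r\Lambda^ro_r$, which gives (i). For (ii), Eve closes correctly and takes for $z$ an integer nearest to $-\xi\lambda^{-\tau}\in[-2A,2A]$.

If some announcement is wrong, let $e$ be the largest wire with $b_e\neq c_e$. The sum then has absolute value at least
\[ \frac{B_e}2-\sum_{e'<e}B_{e'}\geq\frac{B_e}6\geq8A. \]
The other two terms of \eqref{eq:payoff} total at most $5A$ in absolute value. So Adam forces $|DS_\lambda|\geq3$ by challenging the first wrong announcement at once, and he need do nothing if it occurs in a closing gadget. Finally, after an honest verdict \emph{Adam wins}, the uncancelled wire terms are non-negative, so the payoff is at least $B_{p+1}/2-A\geq3$. This proves (iii).

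For the last statement, the player follows a winning strategy of $\mathcal C$ honestly until one of (i)--(iii) applies.
\end{proof}

\subsubsection{The reduction}
We use the standard game for checking a deterministic computation~\cite{CKS81}, which we call a \emph{dispute}. Let $\mathcal M$ be a one-tape Turing machine that halts within $T$ steps and then idles. In its computation table, the symbol at time $t$ and position $c$ is a fixed function of the symbols at time $t-1$ and positions $c-1,c,c+1$. We may assume that acceptance is signalled by a designated symbol at $(T,0)$.

Eve starts by claiming that this symbol is there. While her claim concerns a time $t>0$, she names the three preceding symbols, and loses if they do not yield the claimed one. Adam then selects one of the three as the new claim. A claim about time $0$ is checked against the input. Eve can always keep a true claim true, and Adam can always keep a false claim false. So Eve wins exactly when $\mathcal M$ accepts. A circuit game of size polynomial in $\log T$ and the input length can run the dispute in at most $T+1$ rounds.

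\begin{lemma}\label{lem:binary}
Let $m\geq|x|$ be a polynomial in $|x|$. Suppose that an algorithm maps each word $x$, in time $2^{\poly(|x|)}$, to a choice game $\Gamma_x$ of order $k=2^m$. Then, for all sufficiently long $x$, one can compute in time $\poly(|x|)$ a binary-encoded game that simulates $\Gamma_x$. It has $I=(-Z,Z)$ and $\lambda=1-2^{-\ell}$ for some positive integers $Z$ and $\ell$.
\end{lemma}
\begin{proof}
The digits depend on $\Lambda=\lambda^K$, while $K$ and $\lambda$ depend on the circuit that checks the digits. We therefore keep $\ell$ and $K$ as parameters and fix them afterwards.

\emph{The digits.} Put $D=k^2+1$. Call a pair of integers $(\ell,K)$ \emph{admissible} if $1\leq\ell,K\leq k$ and $2^\ell\geq2kDK$. For such a pair let $\lambda=1-2^{-\ell}$ and $\Lambda=\lambda^K$. Then
\[ 2^{-\ell}\leq1-\Lambda\leq\frac1{2kD}\qquad\text{and}\qquad\Lambda^{kD}\geq\frac12. \]
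Applying Lemma~\ref{lem:digits} to $\Lambda^{-iD}y_{i,b}\in[-4,4]$ gives integers $d_{i,b,j}$, for $0\leq j<D$, with
\begin{equation}\label{eq:error}
\Big|y_{i,b}-\sum_{j<D}d_{i,b,j}\Lambda^{iD+j}\Big|\leq2^{-k}.
\end{equation}
They fit in $\beta=\ell+O(m^6)$ bits in two's complement. The numbers $\Lambda$ and $\Lambda^{-iD}$ have $2^{O(m)}$ bits. Hence a fixed machine $\mathcal M$, given $(x,\ell,K,i,b,j)$ and a $\beta$-bit integer $d$, decides whether $d=d_{i,b,j}$ within $T=2^{\poly(m)}$ steps. The same bound $T$ serves for all admissible pairs.

\emph{The circuit game.} The word $x$ and the numbers $\ell$ and $K$ are hard-wired. The state holds counters $i$ and $j$, a bit $b$, and the data of a dispute, all initially zero. Until a dispute starts, round $iD+j$ proceeds as follows.
\begin{itemize}
\item If $j=0$, the player of stage $i$ picks $b$. This bit is kept during the stage and erased at its end.
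\item Eve names a $\beta$-bit integer $d$, using choice gates of weights $1,2,\dots,2^{\beta-2},-2^{\beta-1}$. All other gates have weight $0$, so the output of the round is $d$.
\item Adam decides whether to dispute $d$. If he does, $d$ is stored, and the remaining rounds run the dispute for $\mathcal M$ on $(x,\ell,K,i,b,j,d)$ and declare its winner. If he does not, the counters advance. The verdict is then \emph{settle} in round $kD-1$ and \emph{continue} in earlier rounds.
\end{itemize}
A choice gate that has no role in the current round is \emph{idle} and must be set to $0$. If this rule is broken, the verdict of the round goes instead against the first player who broke it. Every play ends within $R=kD+T+1$ rounds.

\emph{The parameters.} Let $\ell$ be the least integer with $2^\ell\geq2k(R+1)$. It is polynomially bounded in $m$. Any value $K\leq k$ can be hard-wired with $m+1$ bits. So there is a bound $s=\poly(m)$ on the number of gates that is valid for all $K\leq k$. Put $K=3s$, and pad the circuit to exactly $s$ gates. For sufficiently long $x$ we have $\ell,K\leq2^m=k$. Then $2^\ell\geq2K(R+1)$, so $(\ell,K)$ is admissible and \eqref{eq:slow} holds. Let $\mathcal C$ be the resulting circuit game.

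\emph{The simulation.} Let $\pi_{i,b}$ be the honest path of $G_{\mathcal C}$ through the $D$ rounds of stage $i$ in which $b$ is picked, Eve names the digits $d_{i,b,j}$, Adam does not dispute, and all idle gates are $0$. For $i=k-1$ the path includes the correct closing and ends at the sink. The state at the start of a stage does not depend on earlier choices, so this path depends only on $i$ and $b$.

The paths $\pi_{i,0}$ and $\pi_{i,1}$ separate at the gate where $b$ is picked, which gives (S1). By Lemma~\ref{lem:circuit}(i) and \eqref{eq:error}, the payoff of a regular play is within $k2^{-k}$ of its total in $\Gamma_x$. This gives (S2).

For (S3), a move that leaves the regular plays does one of four things. It makes the history dishonest, sets an idle gate to $1$, gives a wrong bit of $d_{i,b,j}$, or disputes a correct digit. In the first case the opponent wins by Lemma~\ref{lem:circuit}(ii) or (iii). In the other cases the opponent wins $\mathcal C$ from the resulting history: by the rule on idle gates, by disputing the wrong digit, or by defending the correct one. So the last statement of Lemma~\ref{lem:circuit} applies.

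It remains to multiply the weights and the interval by a common denominator $Z$ of the weights.
\end{proof}

\begin{theorem}\label{thm:binary}
Deciding the winner of a binary-encoded interval discount sum game is \EXPSPACE-hard, even if $I$ is a single bounded open interval and $\lambda$ has the form $1-2^{-\ell}$.
\end{theorem}
\begin{proof}
A language in \EXPSPACE\ becomes a language in \PSPACE\ after exponential padding. It therefore reduces to subset sum games in time $2^{\poly(|x|)}$. Apply Lemma~\ref{lem:choice} with $k=2^m$ for a sufficiently large polynomial $m$, and then apply Lemma~\ref{lem:binary}. The finitely many short words are handled by a table.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Deciding the winner}
The algorithm is the unfolding of~\cite{HR14}. We give the argument in order to record its dependence on $\kappa=1/(1-\lambda)$. For $0<\delta\leq1$ put
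\[ N(\delta)=\lceil\kappa\rceil\cdot\lceil\log_2(4W\kappa/\delta)\rceil. \]
Since $\lambda^\kappa\leq1/2$, the edges taken from time $N=N(\delta)$ onwards contribute at most $\lambda^NW\kappa\leq\delta/4$ in absolute value.

\begin{theorem}\label{thm:upper}
The winner of a non-singleton interval discount sum game can be decided in space polynomial in $L$ and $\kappa$, and has a winning strategy with memory $2^{\kappa\cdot\poly(L)}$.
\end{theorem}
\begin{proof}
Let $\delta$ be the minimum of $1$ and the distances between distinct boundary points of $I$. Then $N=N(\delta)\leq\kappa\cdot\poly(L)$. Consider a history of $N$ edges that ends in $v$ and has discounted sum $\xi$. All plays that extend it have payoffs in $[\xi-\delta/4,\xi+\delta/4]$, and this range contains at most one boundary point of $I$. As the game is non-singleton, $I$ agrees on this range with a set $H$ that is empty, all of $\mathbb{R}$, or a half-line.

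In the first two cases the winner is already determined. In the third case what remains is an ordinary discounted game, in which Eve maximizes or minimizes according to the direction of $H$. Such a game has a value $\nu(v)$, and both players have optimal positional strategies~\cite{ZP96}. So Eve wins from the history if $\xi+\lambda^N\nu(v)\in H$, and Adam wins otherwise. The value is the payoff of a path leading into a simple cycle. It can be computed in polynomial space by enumerating pairs of positional strategies.

A depth-first evaluation of the tree of histories of length at most $N$ now finds the winner in space polynomial in $N$ and $L$. The winner can remember the first $N$ edges and then play positionally. This takes at most $(|E|+1)^N$ memory states.
\end{proof}

The number $\kappa$ is at most the denominator of $\lambda$. So $\kappa\leq2^L$ in binary and $\kappa\leq L$ in unary. Theorems~\ref{thm:unary}, \ref{thm:binary} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}.

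\subsection{Allowing a tolerance}
Our lower bounds rely on payoffs that are extremely close to the ends of the interval. Excluding such payoffs lowers the complexity. In the \emph{gap problem} the input also contains a rational $\varepsilon>0$. We are promised that either Eve can force a payoff in $I$ or Adam can force a payoff at distance more than $\varepsilon$ from $I$, and we must decide which. The upper bound below uses truncation and rounding, as in~\cite{RRS15}.

\begin{theorem}\label{thm:gap}
The gap problem is \EXP-complete under binary encoding and in \PTIME\ under unary encoding.
\end{theorem}
\begin{proof}
Let $\delta=\min(\varepsilon,1)$ and $N=N(\delta)$. Stop the game after $N$ moves, and round each contribution down to a multiple of $\delta/(4N)$. The rounded sum is within $\varepsilon/2$ of the payoff of every extension. Declare Eve the winner if the rounded sum is at distance at most $\varepsilon/2$ from $I$. She wins this finite game in the first case of the promise, and Adam wins it in the second. A position consists of a vertex, a time, and one of $O(NW\kappa/\delta)$ rounded sums. Backward induction therefore takes time polynomial in $L$, $W$, $\kappa$ and $1/\delta$, which gives both upper bounds.

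For hardness, let $\mathcal C$ run a single dispute for an exponential-time machine on a given input. Choose $\lambda=1-2^{-\ell}$, with $\ell$ polynomially bounded, so that \eqref{eq:slow} holds. The verdict \emph{settle} does not occur in $\mathcal C$. By Lemma~\ref{lem:circuit}, Eve can force $|DS_\lambda|\leq1/2$ in $G_{\mathcal C}$ if the machine accepts, and Adam can force $|DS_\lambda|\geq3$ if it rejects. Take $I=(-1,1)$ and $\varepsilon=1$, and clear denominators.
\end{proof}

\section{Memory requirements}\label{sec:memory}
Hunter and Raskin observed that finite memory suffices in non-singleton games and that positional strategies do not. We now show that the bound of Theorem~\ref{thm:upper} has the right order of growth for both players.

For $n\geq2$ we define two subset sum games with $4n$ stages, divided into two halves of $2n$ stages. All pairs that are not specified are $(0,0)$.
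\begin{itemize}
\item In $\Gamma^\exists_n$, Adam has the pairs $(0,2^j)$, for $0\leq j<n$, in the first half, and Eve has the same pairs in the second half. The target is $2^n-1$.
\item In $\Gamma^\forall_n$, Eve has the pairs $(0,2^{j+1})$, for $0\leq j<n$, in each half. The target is $2^{n+1}-1$.
\end{itemize}
Eve wins the first game by complementing Adam's number. Adam wins the second because the target is odd. In both games $\sigma<2^{n+3}$, so Lemma~\ref{lem:choice} turns them into choice games of order $8n$, for which we keep the same names.

\begin{lemma}\label{lem:memory}
In a game that simulates $\Gamma^\exists_n$ or $\Gamma^\forall_n$, every winning strategy needs memory at least $2^n$.
\end{lemma}
\begin{proof}
By (S3), a winning strategy is never the first to leave the regular plays. Fix such a strategy with fewer than $2^n$ states, and let the opponent keep to regular plays too. The opponent can select $2^n$ different numbers in the first half. Two of them must lead to the same memory state on arrival at $v_{2n}$. From then on the strategy responds identically to identical moves.

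In $\Gamma^\exists_n$, let these numbers be $a\neq a'$, and let Adam play the second half in the same way after both. Eve selects the same number in the two plays, so at least one of them misses the target. Adam wins that play by his choice of $b_{4n}$, a contradiction.

In $\Gamma^\forall_n$, let the numbers be $2a<2a'$, and let Eve select $2(2^n-1-a)$ in the second half of both plays. The sum is below the target in one play and above it in the other. Adam picks the same bit $b_{4n}$ in both. By Lemma~\ref{lem:choice} he loses one of them, again a contradiction.
\end{proof}

By Lemma~\ref{lem:unary}, both choice games are simulated by unary-encoded games of size polynomial in $n$. When $n$ is a large power of two, Lemma~\ref{lem:binary}, applied with $|x|=\log_2n$ and $m=|x|+3$, gives binary-encoded simulations of size polynomial in $\log n$. Combining this with Lemma~\ref{lem:memory} and Theorem~\ref{thm:upper}, we obtain our last result.

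\begin{theorem}\label{thm:memory}
For each of the two players, the worst-case memory needed to win a non-singleton interval discount sum game of size at most $L$ is $2^{2^{L^{\Theta(1)}}}$ under binary encoding and $2^{L^{\Theta(1)}}$ under unary encoding. The lower bounds hold for a single interval.
\end{theorem}

\end{document}
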